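\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathcal H^{n-1}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\title{A Quantitative Robin Faber--Krahn Inequality in Strong Form,\\ Uniform in the Robin Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Om\subset\R^n$ be an open set of finite measure and $B$ a ball achieving its Fraenkel asymmetry $\mathcal A(\Om)$. Let $u_\Om$ be a nonnegative normalized first Robin eigenfunction of $\Om$, and $\Phi$ the analytic continuation of that of $B$. For every $\beta\in(0,\infty]$ we prove
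\[
\lambda_{1,\beta}(\Om)-\lambda_{1,\beta}(B)\ge c_n\Big[\|\nabla u_\Om-\nabla\Phi\|_{L^2(\Om)}^2+\lambda_{1,\beta}(B)\big(\|u_\Om-\Phi\|_{L^2(\Om)}^2+\mathcal A(\Om)^2\big)\Big],
\]
where $c_n>0$ depends only on the dimension. In fact we control a larger distance which, for fixed $\beta$ and volume, is equivalent to the deficit. We deduce a bound for $\|u_\Om-u_B\|_{L^2(\R^n)}$ that is optimal jointly in the deficit and in $\beta$. It contains both the Robin estimate of Nitsch, Trombetti and Villone and the Dirichlet estimate of Allen, Kriventsov and Neumayer.
\end{abstract}

\tableofcontents

\section{Introduction}

For $n\ge2$ and $\beta>0$, the first Robin eigenvalue of a bounded Lipschitz open set $\Om\subset\R^n$ is
\[
\lambda_{1,\beta}(\Om)=\min\Big\{\int_\Om|\nabla u|^2\,dx+\beta\int_{\partial\Om}u^2\,d\Hh:\ u\in H^1(\Om),\ \|u\|_{L^2(\Om)}=1\Big\}.
\]
The definition extends to all open sets of finite measure (Section~\ref{sec:setting}). We also allow $\beta=\infty$, which stands for the Dirichlet problem. By $u_\Om$ we mean any nonnegative first eigenfunction of unit $L^2$ norm, set equal to zero outside $\Om$.

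Let $B$ be a ball with $|B|=|\Om|$, let $R$ be its radius, and write $\lambda_B=\lambda_{1,\beta}(B)$. The deficit
\[
\delta_\beta(\Om):=\lambda_{1,\beta}(\Om)-\lambda_B
\]
is nonnegative. For $\beta=\infty$ this is the Faber--Krahn inequality. For finite $\beta$ it is due to Bossel \cite{Bo} and Daners \cite{Da}, and to Bucur and Giacomini \cite{BG10,BG15} for general open sets. Stability is usually measured by the Fraenkel asymmetry
\[
\mathcal A(\Om):=\min_{z\in\R^n}\frac{|\Om\triangle B_R(z)|}{|\Om|}.
\]
We call any ball attaining this minimum a \emph{Fraenkel ball} of $\Om$.

In the Dirichlet case, Brasco, De Philippis and Velichkov \cite{BDV} proved the sharp bound $\delta_\infty(\Om)\ge c_nR^{-2}\mathcal A(\Om)^2$. Allen, Kriventsov and Neumayer \cite{AKN1,AKN2} showed that, for a suitable ball,
\begin{equation}\label{eq:akn}
\|u_\Om-u_B\|_{L^2(\R^n)}^2\le C_nR^2\,\delta_\infty(\Om),
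\end{equation}
and extended this to resolvents and higher eigenfunctions in \cite{AKN3}. These proofs rely on free boundary regularity and on the Kohler--Jobin inequality. Guerra, Machado and Ramos \cite{GMR} recently gave a direct proof of the asymmetry bound, based on the level sets of the torsion function. Their method was carried over to fractional problems in \cite{GNR,CCH}.

For finite $\beta$, Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} proved that $\delta_\beta(\Om)\ge c(n,\beta,R)\mathcal A(\Om)^2$. Their constant tends to zero as $\beta\to\infty$, and they raised the issue of finding one that recovers the Dirichlet inequality \cite[Sections 1 and 4]{BFNT}. Building on their result, Nitsch, Trombetti and Villone \cite{NTV} obtained, for every Fraenkel ball,
\begin{equation}\label{eq:ntv}
\|u_\Om-u_B\|_{L^2(\R^n)}^2\le C(n,\beta,R)\,\delta_\beta(\Om)^{1/2},
\end{equation}
and showed that the exponent cannot be increased. For small $C^{2,\gamma}$ perturbations of $B$ with the same volume and barycenter, they also proved the better bound $\|u_\Om-u_B\|_{H^1(\Om\cap B)}^2\le C\delta_\beta(\Om)$.

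This leaves two questions. Does a quadratic $H^1$ estimate hold for all open sets? And how does \eqref{eq:ntv} turn into \eqref{eq:akn} as $\beta\to\infty$? We answer both with one inequality.

Place the origin at the center of $B$. In $B$, the function $u_B$ is a multiple of $|x|^{1-n/2}J_{n/2-1}(\sqrt{\lambda_B}|x|)$. Let $\Phi$ be the function given by the same formula on all of $\R^n$, so that $u_B=\Phi\one_B$. Set
\[
Y(x):=\frac{x}{\max\{|x|,R\}},\qquad d_B(x):=\min\Big\{\frac{\operatorname{dist}(x,\partial B)}R,1\Big\},\qquad \alpha(\Om,B):=\frac1{|B|}\int_{\Om\triangle B}d_B\,dx.
\]
The last quantity is a truncated form of the asymmetry used in \cite{BDV}, and it dominates $c_n\mathcal A(\Om)^2$. Our distance from the ball is
\begin{equation}\label{eq:D}
\mathcal D(\Om,u):=\int_\Om\big(|\nabla u-\nabla\Phi|^2+\lambda_B|u-\Phi|^2\big)\,dx+\beta\oint u^2|\nu-Y|^2+\lambda_B\,\alpha(\Om,B).
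\end{equation}
For Lipschitz sets, $\oint$ is the integral over $\partial\Om$ and $\nu$ is the outer normal; see \eqref{eq:oint} for general sets. The boundary term is omitted when $\beta=\infty$.

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a constant $C_n$ with the following property. Let $\beta\in(0,\infty]$, let $\Om\subset\R^n$ be open with $0<|\Om|<\infty$, and let $B$ be any Fraenkel ball of $\Om$. Then
\begin{equation}\label{eq:main}
\mathcal D(\Om,u_\Om)\le C_n\,\delta_\beta(\Om).
\end{equation}
Conversely, $\delta_\beta(\Om)\le C(n,\beta R)\,\mathcal D(\Om,u_\Om)$.
\end{theorem}

In particular, the $H^1(\Om\cap B)$ estimate holds without any smoothness or closeness assumption. By the converse inequality, for fixed $\beta$ and volume every quantity controlled by the deficit is already controlled by $\mathcal D$. Since $R^2\lambda_B$ is comparable to $\min\{\beta R,1\}$, we obtain the following consequences.

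\begin{corollary}\label{cor:main}
In the setting of Theorem~\ref{thm:main}, let $\eps:=\delta_\beta(\Om)/\lambda_B$. Then
\begin{gather}
R^2\delta_\beta(\Om)\ge c_n\min\{\beta R,1\}\,\mathcal A(\Om)^2,\label{eq:cor1}\\
\|u_\Om-u_B\|_{L^2(\R^n)}^2\le C_n\Big(\eps+\frac{\sqrt\eps}{(1+\beta R)^2}\Big).\label{eq:cor2}
\end{gather}
\end{corollary}

Inequality \eqref{eq:cor1} settles the issue raised in \cite{BFNT}. Inequality \eqref{eq:cor2} contains both \eqref{eq:akn} and \eqref{eq:ntv}, and the change of exponent occurs when $\eps$ is of order $(\beta R)^{-4}$. In Proposition~\ref{prop:sharp} we show that both inequalities are attained, up to dimensional factors, for every $\beta$ and at every small scale of $\eps$.

The only stability result that we use is the strong isoperimetric inequality of Fusco and Julin \cite{FJ}. Our constants depend on theirs, and we do not compute them. We start from an integrated form of the Bossel--Daners argument, as in \cite{BFNT}, and keep all its remainders (Section~\ref{sec:split}). A one-dimensional Poincar\'e argument, modelled on \cite[Section 5]{NTV}, then controls the radial profile of $u_\Om$ (Section~\ref{sec:radial}).

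In Section~\ref{sec:centers} we show that the level sets are close to \emph{concentric} balls. The idea of following the asymmetry along the level sets, by combining the oscillation of the gradient with the Fusco--Julin inequality, comes from \cite{GMR}. Here we follow a quadratic quantity with a fixed center, both inwards and outwards, and we must allow the level sets to meet $\partial\Om$. Section~\ref{sec:proof} converts this information into \eqref{eq:main}.

\section{Notation and preliminary results}

The statements above are invariant under the scaling $(\Om,\beta)\mapsto(\Om/R,\beta R)$. From now on $R=1$, $B=B_1(0)$ and $\lambda=\lambda_B$, and $\beta$ is finite unless stated otherwise. Positive constants $c,C$, and those implicit in $\simeq$ and $O(\cdot)$, depend \emph{only on $n$} unless stated otherwise. We write
\[
\omega=|B|,\qquad S(s)=n\omega s^{n-1},\qquad X(x)=x/|x|.
\]
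Integrals over hypersurfaces are taken with respect to $\Hh$.

\subsection{The Robin energy on general sets}\label{sec:setting}

Following \cite{BG10,BG15}, $SBV^{1/2}(\R^n)$ consists of the functions $u\ge0$ with $u^2\in SBV(\R^n)$. We denote by $\nabla u$ the approximate gradient, by $u^+>u^-$ the traces on the jump set $J_u$, and by $\nu_u$ the normal pointing to the side of $u^-$. If $F(x,0,\nu)=0$, we put
\begin{equation}\label{eq:oint}
\oint F(x,u,\nu):=\int_{J_u}\big[F(x,u^+,\nu_u)+F(x,u^-,-\nu_u)\big].
\end{equation}
The Robin energy is $\mathcal E_\beta(u):=\int|\nabla u|^2\,dx+\beta\oint u^2$. For an open set of finite measure, $\lambda_{1,\beta}(\Om)$ is the minimum of $\mathcal E_\beta$ among the $u\in SBV^{1/2}(\R^n)$ with $\|u\|_2=1$, $u=0$ a.e.\ outside $\Om$ and $\Hh(J_u\setminus\partial\Om)=0$. The minimizers are the first eigenfunctions.

We use the following consequences of the coarea formula and the chain rule in $BV$ \cite{AFP}, applied to $u^2$. For a.e.\ $t>0$ the set $U_t:=\{u>t\}$ has finite perimeter. Let $\Sigma_t:=\partial^*U_t\setminus J_u$ and $\Gamma_t:=\partial^*U_t\cap J_u$. Up to $\Hh$-null sets, $\Gamma_t=\{x\in J_u:u^-<t<u^+\}$, and there the outer normal of $U_t$ is $\nu_u$. On $\Sigma_t$ we have $u=t$, and the outer normal is $-\nabla u/|\nabla u|$. For Borel $H\ge0$,
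\begin{equation}\label{eq:coarea}
\int H|\nabla u|\,dx=\int_0^\infty\Big(\int_{\Sigma_t}H\Big)dt.
\end{equation}
Finally, let $W$ be a bounded Lipschitz vector field, and let $y\mapsto G(\sqrt y)$ be Lipschitz and piecewise $C^1$ with $G(0)=0$. Then $G(u)\in SBV(\R^n)$ and
\begin{equation}\label{eq:gauss}
\int\dv\big(G(u)W\big)\,dx=\oint G(u)\,W\cdot\nu.
\end{equation}
Divergences of expressions containing $u$ are always computed pointwise, with the approximate gradient.

\subsection{Uniform estimates for the eigenfunction of the ball}

Write $\Phi(x)=\phi(|x|)$, and set $p:=-\phi'$, $m:=\phi(1)$ and, on $[0,1]$, $q:=p/\phi$. The equation and the boundary condition give
\begin{equation}\label{eq:riccati}
(qS)'=(\lambda+q^2)S,\qquad q(1)=\beta.
\end{equation}

\begin{lemma}\label{lem:ball}
We have $m\simeq(1+\beta)^{-1}$, $\lambda\simeq\beta m$, and $|\phi^{(k)}|\le C\lambda^{k/2}$ on $[0,\infty)$ for all $k\ge0$. For $s\in[0,1]$,
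\begin{gather}
\phi(s)\ge c(1-s),\qquad p(s)\simeq\lambda s,\qquad \beta-q(s)\ge(1-s)q(s),\label{eq:ball1}\\
\phi(s)^2q(s)\ge c\lambda s(1-s),\qquad \phi(s)^2\big(\beta-q(s)\big)\ge c\lambda(1-s).\label{eq:ball2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\xi_1<\xi_2<\dots$ be the positive zeros of $J_{n/2-1}$, so that $\lambda<\xi_1^2$. Poisson's integral and the product formula \cite{Wa} read
\[
\frac{\phi(s)}{\phi(0)}=\frac1{n\omega}\int_{\partial B}\cos(\sqrt\lambda\,sx_1)=\prod_{k\ge1}\Big(1-\frac{\lambda s^2}{\xi_k^2}\Big).
\]
For $s\le1$ the product over $k\ge2$ lies in $[c,1]$. The normalization then gives $\phi(0)\simeq1$ and $\phi(s)\simeq\xi_1^2-\lambda s^2\ge c(1-s)$. The integral formula bounds the derivatives.

From $p(s)S(s)=\lambda\int_{B_s}\Phi$ we get $p(s)\simeq\lambda s$. Hence $\beta m=p(1)\simeq\lambda$, and $1\simeq\phi(0)=m+\int_0^1p\simeq m(1+\beta)$. The first bound in \eqref{eq:ball2} follows from $\phi^2q=\phi p$.

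Next, $q(s)=\sum_k2\lambda s/(\xi_k^2-\lambda s^2)$. Thus $q(s)\le\beta s$, which completes \eqref{eq:ball1}. Every term of the series increases with $s$, and keeping only the first one gives
\[
q(1)-q(s)\ge\frac{2\lambda(1-s)(\xi_1^2+\lambda s)}{(\xi_1^2-\lambda)(\xi_1^2-\lambda s^2)}\ge\frac{c\lambda(1-s)}{\phi(s)^2}.\qedhere
\]
\end{proof}

\subsection{Consequences of the strong isoperimetric inequality}

Let $K(x,s):=(1-s/|x|)_+$. For a measurable set $E$ with $|E|=|B_s|$, define
\begin{gather*}
a(E):=|E\setminus B_s|,\qquad A(E):=\int_EK(x,s)\,dx,\qquad \ell(E):=\frac1{S(s)}\int_{E\setminus B_s}\frac{dx}{|x|},\\
\gamma(E):=S(s)-\int_E\frac{n-1}{|x|}\,dx=(n-1)\int_{E\triangle B_s}\Big|\frac1{|x|}-\frac1s\Big|\,dx.
\end{gather*}
If $E$ has finite perimeter, let $D(E):=P(E)-S(s)\ge0$ and
\[
e(E):=\int_{\partial^*E}(1-\nu_E\cdot X)=\frac12\int_{\partial^*E}|\nu_E-X|^2=D(E)+\gamma(E).
\]
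The last equality is the divergence theorem.

\begin{theorem}[{\cite[Theorem 1.1]{FJ}}]\label{thm:FJ}
For every set $E$ of finite perimeter with $|E|=|B_s|$ there is $z\in\R^n$ such that $e(E-z)+s^{-n-1}|E\triangle B_s(z)|^2\le C\,D(E)$.
\end{theorem}

\begin{lemma}\label{lem:geom}
If $|E|=|B_s|$, then
\begin{equation}\label{eq:g0}
(n-1)A\le s\gamma,\qquad a^2\le Cs^nA,\qquad \ell\le1,\qquad \ell^2\le Cs^{-n}A.
\end{equation}
If moreover $E$ has finite perimeter, then
\begin{gather}
\int_{\partial^*E}\big[(1-|x|/s)_+^2+K(x,s)^2\big]\le Ce,\label{eq:g1}\\
-D\le\int_{\partial^*E}\big(K(x,s)-\ell\big)\le2e,\label{eq:g2}\\
e\le C\big(D+s^{-n-1}a^2\big)\le C(D+A/s).\label{eq:g3}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, take $s=1$. The first bound in \eqref{eq:g0} is immediate. For given $a\le\omega$, the quantity $A$ is smallest when $E\setminus B$ is an annulus adjacent to $B$, so $a^2\le CA$. The other two bounds follow from $\ell\le a/(n\omega)$.

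For a Lipschitz function $0\le\chi\le1$, the divergence theorem gives
\[
0\le\int_{\partial^*E}\chi-\int_E\dv(\chi X)\,dx\le e.
\]
For $\chi=(1-|x|)_+^2$, the volume integral equals $-\int_{B\setminus E}\dv(\chi X)\le2\int_{B\setminus E}(1-|x|)\le2\gamma$. For $\chi=K^2$ it is at most $(n+1)A\le3\gamma$. This proves \eqref{eq:g1}. Outside $B$ we have $\dv(KX)=(1+(n-2)K)/|x|$, so for $\chi=K$ the volume integral lies between $\ell S(1)$ and $\ell S(1)+\gamma$. Subtracting $\ell P(E)=\ell S(1)+\ell D$ gives \eqref{eq:g2}.

Since $e\le D+S(1)$, it suffices to prove \eqref{eq:g3} when $D+a^2$ is small. Take $z$ from Theorem~\ref{thm:FJ}. Then $|B\triangle B_1(z)|\le2a+C\sqrt D$, so $|z|^2\le C(D+a^2)$. By \eqref{eq:g1} for $E-z$, we have $P(E;B_{1/2}(z))\le CD$. Outside $B_{1/2}(z)$ we have $|X(x)-X(x-z)|\le4|z|$. Therefore $e(E)\le2e(E-z)+CD+16|z|^2P(E)\le C(D+a^2)$.
\end{proof}

\begin{lemma}\label{lem:alpha}
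Let $|\Om|=\omega$ and $B'=B_1(z)$. Then $|\Om\triangle B'|^2\le C\alpha(\Om,B')\le C\gamma(\Om-z)$. If $B$ is a Fraenkel ball of $\Om$, then $\alpha(\Om,B)\le C\alpha(\Om,B')$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:g0} and $K(x,1)\le d_B(x)\le2\big|1-1/|x|\big|$. For the second, since $\alpha\le2$, we may assume that $\alpha':=\alpha(\Om,B')$ is small. Then $|B\triangle B'|\le2|\Om\triangle B'|$ gives $|z|^2\le C\alpha'$. We have $d_B\le d_{B'}+|z|$ everywhere and $d_B\le|z|$ on $B\triangle B'$. Hence $\alpha(\Om,B)\le\alpha'+C|z|\,|\Om\triangle B'|+C|z|^2\le C\alpha'$.
\end{proof}

\section{Reformulation and splitting of the deficit}\label{sec:split}

The eigenvalue equation on $\Om$ plays no role in the proof. We establish the following functional statement.

\begin{theorem}\label{thm:func}
Let $0<\beta<\infty$, and let $\Om$ be a measurable set of which $B$ is a Fraenkel ball. Let $u\in SBV^{1/2}(\R^n)$ vanish a.e.\ outside $\Om$, with $\|u\|_2=1$ and $\delta:=\mathcal E_\beta(u)-\lambda<\infty$. Then
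\[
\mathcal D(\Om,u)\le C_n\,\delta\qquad\text{and}\qquad\delta\le C(n,\beta)\,\mathcal D(\Om,u).
\]
\end{theorem}

Fix such $\Om$ and $u$, with Borel representatives. Levels $t$ range over $(0,\|u\|_\infty)$. Define $\rho=\rho(t)$ by $|U_t|=|B_\rho|$, and put $D(t):=D(U_t)$ and $j(t):=\Hh(\Gamma_t)$. Then
\begin{equation}\label{eq:sigma}
\Hh(\Sigma_t)=S(\rho)+D-j.
\end{equation}
We assign a radius $r=r(x)$ to each point by the standard construction of \cite{Ry}:
\[
\omega\,r(x)^n:=|\{u>u(x)\}|+|\{y\in\Om:u(y)=u(x),\ y_1<x_1\}|\quad\text{for }x\in\Om,
\]
and $r:=1$ outside $\Om$. The nested sets $E_s:=\{r<s\}$, $0<s\le1$, satisfy $|E_s|=|B_s|$. Up to null sets, $E_1=\Om$ and $E_{\rho(t)}=U_t$. Moreover $u=v(r)$ a.e.\ in $\Om$, where $v(|x|)$ is the symmetric decreasing rearrangement of $u$. For a.e.\ $t$ we have $r=\rho(t)$ $\Hh$-a.e.\ on $\Sigma_t$.

\begin{proposition}\label{prop:split}
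Let $g:=|\nabla u|-q(r)u$. Then
\begin{equation}\label{eq:split}
\delta=\int_\Om g^2\,dx+\int2t\big[q(\rho)D+(\beta-q(\rho))\,j\big]\,dt+2\beta\int_{J_u}(u^-)^2.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:coarea}, \eqref{eq:sigma} and the description of $\Gamma_t$,
\begin{align*}
\int|\nabla u|^2\,dx&=\int_\Om\big(g^2-q(r)^2u^2\big)\,dx+\int2t\,q(\rho)\big(S(\rho)+D-j\big)\,dt,\\
\beta\oint u^2&=\int2t\beta j\,dt+2\beta\int_{J_u}(u^-)^2.
\end{align*}
By \eqref{eq:riccati}, $q(\rho)S(\rho)=\int_{U_t}(\lambda+q(r)^2)\,dx$. Hence
\begin{equation}\label{eq:mass}
\int2t\,q(\rho)S(\rho)\,dt=\lambda+\int_\Om q(r)^2u^2\,dx,
\end{equation}
and the three identities give \eqref{eq:split}.
\end{proof}

All terms in \eqref{eq:split} are nonnegative. We set
\[
d\mu(t):=t\,q(\rho(t))\,dt,\qquad \eps:=\delta/\lambda,\qquad \sigma:=\sqrt\delta/\lambda.
\]
Note that $\delta\simeq\eps\simeq\sigma^2$ when $\beta\ge1$. By \eqref{eq:split} and \eqref{eq:ball1},
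\begin{equation}\label{eq:mu}
\int\big[D+(1-\rho)j\big]\,d\mu\le\delta.
\end{equation}

\section{The radial estimate}\label{sec:radial}

We first compare $u$ with $\phi(r)$. It is important that the error is a relative one, because $\phi(1)\to0$ as $\beta\to\infty$.

\begin{proposition}\label{prop:radial}
We have
\begin{equation}\label{eq:radial}
\int_\Om\Big|\frac u{\phi(r)}-1\Big|^2dx\le C\eps.
\end{equation}
Consequently, the set $\Om_0:=\Om\cap\{u\le m/2\}$ satisfies $|\Om_0|\le C\eps$, and
\begin{equation}\label{eq:modulus}
\int_\Om\Big[\big(q(r)u-p(r)\big)^2+\big(|\nabla u|-p(r)\big)^2\Big]dx\le C\delta.
\end{equation}
\end{proposition}

\begin{proof}
Let $f:=v/\phi$. Fix a continuity point $s_*\in[1/2,3/4]$ of $v$, and let $b:=f(s_*)$. For $y\ge0$ set $\Theta(y):=(y^2-b^2)^2/(y^2+b^2)$, understood as $y^2$ if $b=0$. Then
\[
(y-b)^2\le\Theta(y)\le2(y-b)^2,\qquad |\Theta'(y)|=\frac{2y\,|y^2-b^2|\,(y^2+3b^2)}{(y^2+b^2)^2}\le6\min\big\{y,\sqrt{\Theta(y)}\big\}.
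\]
The function $F(s,t):=\Theta(t/\phi(s))$ satisfies $F_s=tq(s)F_t$. Let $s\in(0,1)$ be another continuity point of $v$, and let $I$ be the open interval between $s$ and $s_*$. We integrate $dF$ along the graph of $v$ over $I$, completed by vertical segments at the jumps. Since $\Theta(b)=0$, this gives
\[
\Theta(f(s))=\Big|\int_IF_s(\tau,v(\tau))\,d\tau-\int_{\{\rho\in I\}}F_t(\rho(t),t)\,dt\Big|.
\]
Put $\eta(\tau,t):=F_t(\tau,t)/S(\tau)$. The first integral equals $\int_{\{r\in I\}}\eta(r,u)\,q(r)u\,dx$. By \eqref{eq:sigma} and \eqref{eq:coarea}, the second equals $\int_{\{r\in I\}}\eta(r,u)|\nabla u|\,dx+\int_{\{\rho\in I\}}\eta(\rho,t)(j-D)\,dt$. Therefore
\[
\Theta(f(s))\le\int_{\{r\in I\}}|\eta(r,u)|\,|g|\,dx+\int_{\{\rho\in I\}}|\eta(\rho,t)|\,(j+D)\,dt.
\]
Multiply by $S(s)$ and integrate in $s$. For fixed $\tau$, the integral of $S$ over $\{s:\tau\in I\}$ is $\omega\tau^n$ if $\tau<s_*$ and $\omega(1-\tau^n)$ if $\tau>s_*$. In both cases it is at most $C\tau(1-\tau)S(\tau)$. Thus the finite quantity $L:=\int_\Om\Theta(f(r))\,dx$ satisfies
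\[
L\le C\int_\Om\frac{1-r}{\phi(r)}\sqrt{\Theta(f(r))}\,|g|\,dx+C\int\frac{\rho(1-\rho)}{\phi(\rho)^2}\,t\,(j+D)\,dt\le C\sqrt{L\delta}+C\eps,
\]
by \eqref{eq:ball1}, \eqref{eq:ball2} and \eqref{eq:split}. Hence $\int_\Om(f(r)-b)^2\le L\le C\eps$.

Both $u$ and $\phi(r)$ have unit norm in $L^2(\Om)$, so $|1-b|\le\|u-b\phi(r)\|_{L^2(\Om)}\le C\sqrt\eps$. This proves \eqref{eq:radial}. The remaining claims follow because $u/\phi(r)\le1/2$ on $\Om_0$, $q(r)u-p(r)=p(r)(f(r)-1)$, and $\int g^2\le\delta$.
\end{proof}

We can now pass between volume integrals and integrals over level sets. For a bounded Borel function $H$ let
\[
\mathcal I(H):=\int\Big(\int_{\Sigma_t}H\Big)d\mu(t).
\]

\begin{lemma}\label{lem:transfer}
If $|H|\le C$ and $0<\theta\le1$, then
\begin{equation}\label{eq:t0}
\Big|\mathcal I(H)-\int_\Om Hp(r)^2\,dx\Big|\le\theta\int_\Om H^2p(r)^2\,dx+\frac{C\delta}\theta.
\end{equation}
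If $0\le H\le C$, and if $k:[0,1]\to[0,C]$ is Borel, then
\begin{gather}
\lambda^2\int_\Om Hr^2\,dx\le C\,\mathcal I(H)+C\delta,\label{eq:t1}\\
\int k(\rho)S(\rho)\,d\mu\le C\lambda^2\int_0^1k(s)s^{n+1}ds+\int k(\rho)\,j\,d\mu+C\delta.\label{eq:t2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:coarea}, $\mathcal I(H)=\int_\Om H\,q(r)u\,|\nabla u|\,dx$. By \eqref{eq:modulus}, both $q(r)u$ and $|\nabla u|$ differ from $p(r)$ by at most $C\sqrt\delta$ in $L^2(\Om)$. Expanding their product and using Young's inequality gives \eqref{eq:t0}. Taking $\theta$ small and using $p(r)\simeq\lambda r$ gives \eqref{eq:t1}. For \eqref{eq:t2}, take $H=k(r)$ and use $S(\rho)\le\Hh(\Sigma_t)+j$.
\end{proof}

When $\beta$ is bounded, a single low level set already controls the asymmetry.

\begin{lemma}\label{lem:low}
We have $\alpha(\Om,B)\le C(1+\beta)^2\eps$.
\end{lemma}

\begin{proof}
We may assume that $\eps$ is small. For $t<m/2$ we have $|\Om\setminus U_t|\le|\Om_0|\le C\eps$, so $\rho\ge1-C\eps\ge1/2$ and $q(\rho)\ge c\lambda$. Thus $\mu((0,m/2))\ge c\lambda m^2$, and by \eqref{eq:mu} some such $t$ has $D(t)\le C\eps/m^2$. Let $z$ be given by Theorem~\ref{thm:FJ} for $U_t$. Since $U_t\subset\Om$ up to a null set,
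\[
\gamma(\Om-z)\le\gamma(U_t-z)+S(1)-S(\rho)\le C\eps/m^2.
\]
Lemma~\ref{lem:alpha} concludes the proof.
\end{proof}

\section{The position of the level sets}\label{sec:centers}

Theorem~\ref{thm:FJ} provides a different center for each level set. We show that one center works for all of them. Write $a(s),A(s),\ell(s),\gamma(s)$ for the quantities associated with $E_s$. The sets are nested, so $|a(s)-a(s')|\le n\omega|s-s'|$.

\begin{proposition}\label{prop:centers}
We have
\begin{equation}\label{eq:centers}
\sup_{1/2\le s\le1}a(s)^2+\int_0^1s^{1-n}a(s)^2\,ds\le C\sigma^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $a(s)\le\omega s^n$, we may assume that $\sigma$ is small. We may also assume $\sigma>0$: below, $\delta$ serves only as an upper bound, so if it vanishes we replace it by an arbitrarily small positive number.

\emph{Step 1: a temporary origin.} Let $T:=\{t:1/4\le\rho(t)\le1/2\}$. By \eqref{eq:t1} with $H=\one_{[1/4,1/2]}(r)$, together with \eqref{eq:sigma} and \eqref{eq:mu}, we have $c\lambda^2\le C\mu(T)+C\lambda^2\sigma^2$. So $\mu(T)\ge c\lambda^2$, and some $t_0\in T$ has $D(t_0)\le C\sigma^2$. Put $s_0:=\rho(t_0)$.

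Until Step 5 we move the origin to the point given by Theorem~\ref{thm:FJ} for $U_{t_0}$. This affects neither \eqref{eq:mu} nor Lemma~\ref{lem:transfer}, and it gives
\[
A(s_0)\le C\sigma^2.
\]

\emph{Step 2: the variation of $A$.} Since $\partial_sK=-|x|^{-1}\one_{\{|x|>s\}}$, Fubini's theorem gives
\[
A(s)=\int_{E_s}K(x,r)\,dx-\int_0^s\ell S\,d\tau=\int_{E_s}H\,dx,\qquad H(x):=K(x,r(x))-\ell(r(x)).
\]
Here $|H|\le1$, so $A$ is Lipschitz. For $I=[s_1,s_2)\subset[0,1]$ we obtain
\[
\int_{\{r\in I\}}r^2H\,dx=\int_Is^2A'\,ds=s_2^2A(s_2)-s_1^2A(s_1)-2\int_IsA\,ds.
\]
For $r\in I$, the formula for $\partial_sK$ also gives $r^2K(x,r)^2\le K(x,s_2)+2\int_r^{s_2}sK(x,s)\,ds$. Integrating this and using $\ell^2\le Cs^{-n}A$, we find
\[
\int_{\{r\in I\}}r^2H^2\,dx\le CA(s_2)+C\int_IsA\,ds.
\]
Let $\kappa(s):=\lambda^2s^2/p(s)^2\simeq1$. Apply \eqref{eq:t0} to $H_I:=\kappa(r)\one_I(r)H$, with a small dimensional $\theta$, and divide by $\lambda^2$:
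\begin{equation}\label{eq:variation}
\Big|s_2^2A(s_2)-s_1^2A(s_1)-2\int_IsA\,ds-\frac{\mathcal I(H_I)}{\lambda^2}\Big|\le\frac{A(s_2)}{32}+\int_IsA\,ds+C\sigma^2.
\end{equation}
On $\Sigma_t$ we have $H=K(x,\rho)-\ell(\rho)$. Removing $\Gamma_t$ from the integral in \eqref{eq:g2}, and using \eqref{eq:g3}, we get
\begin{equation}\label{eq:two}
-D-j\le\int_{\Sigma_t}H\le C\Big(D+\frac{A(\rho)}\rho\Big)+\ell(\rho)\,j.
\end{equation}

\emph{Step 3: inwards.} Take $I=[0,s_0)$. For $\rho\in I$ we have $1-\rho\ge1/2$, so \eqref{eq:two} and \eqref{eq:mu} give $\mathcal I(H_I)\ge-C\delta$. Then \eqref{eq:variation} yields
\[
\int_0^{s_0}sA\,ds\le CA(s_0)+C\sigma^2\le C\sigma^2.
\]

\emph{Step 4: outwards.} Take $I=[s_0,s)$ with $s\le1-\sigma$, and let $M(s):=\max_{[s_0,s]}A$. By \eqref{eq:mu},
\[
\int_{\{\rho\in I\}}j\,d\mu\le\delta/\sigma=\lambda^2\sigma.
\]
On $I$ we have $A+\ell\le C\sqrt{M(s)}$, by \eqref{eq:g0} and $A\le\omega$. Hence \eqref{eq:two}, \eqref{eq:mu} and \eqref{eq:t2} with $k=A\one_I$ give
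\[
\lambda^{-2}\mathcal I(H_I)\le C\Big(\sigma^2+\sigma\sqrt{M(s)}+\int_{s_0}^sM\Big).
\]
Since $s^2\ge1/16$, inequality \eqref{eq:variation} shows that $A(s)$ obeys the same bound. So does $M(s)$, because the right-hand side is nondecreasing in $s$. Young's inequality gives $M(s)\le C\sigma^2+C\int_{s_0}^sM$, and Gronwall's lemma gives $M(1-\sigma)\le C\sigma^2$.

\emph{Step 5: conclusion.} By \eqref{eq:g0}, Steps 3 and 4 give $\int_0^{s_0}s^{1-n}a^2\le C\sigma^2$ and $a\le C\sigma$ on $[s_0,1-\sigma]$. Since $a$ is Lipschitz, the last bound extends to $[s_0,1]$. This is \eqref{eq:centers} for the temporary origin.

In particular, the unit ball $B'$ centered there satisfies $|B\triangle B'|\le2|\Om\triangle B'|\le C\sigma$, because $B$ is a Fraenkel ball. The two centers are thus at distance at most $C\sigma$. Moving the origin back changes $a(s)$ by at most $Cs^{n-1}\sigma$, which preserves \eqref{eq:centers}.
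\end{proof}

\begin{proposition}\label{prop:excess}
We have $\int e(U_t)\,d\mu(t)\le C\delta$.
\end{proposition}

\begin{proof}
First, $a(1)^2\le C\min\{\eps,1\}$. This follows from Proposition~\ref{prop:centers} if $\beta\ge1$, and from Lemmas~\ref{lem:low} and~\ref{lem:alpha} if $\beta\le1$. By \eqref{eq:mass} and \eqref{eq:modulus}, $\int S(\rho)\,d\mu\le C(\lambda+\delta)$. Hence $a(1)^2\int S(\rho)\,d\mu\le C\delta$.

Let $k(s):=s^{-2n}a(s)^2$ for $s<1/2$, and $k(s):=\min\{\sigma^2,1-s\}$ for $s\ge1/2$. On $[1/2,1]$ we have $|a(s)-a(1)|\le C\min\{\sigma,1-s\}$. So \eqref{eq:g3} gives
\[
e(U_t)\le CD+C\big(a(1)^2+k(\rho)\big)S(\rho).
\]
Finally, $k(s)\le C(1-s)$, and $\int_0^1ks^{n+1}ds\le C\sigma^2$ by \eqref{eq:centers}. Thus \eqref{eq:t2} and \eqref{eq:mu} give $\int k(\rho)S(\rho)\,d\mu\le C\delta$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Set $w:=u-\Phi$. We begin with the first two terms of $\mathcal D$ and a weak form of the third.

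\begin{proposition}\label{prop:H1}
We have
\[
\int_\Om\big(|\nabla w|^2+\lambda w^2\big)\,dx+\beta\oint u^2|\nu-Y|^2+\lambda\int_{\Om\triangle B}d_B^2\,dx\le C\delta.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: $r$ is close to $|x|$.} Apply \eqref{eq:t1} to $H=\gamma(r)/S(r)+K(x,r)^2\in[0,2]$. Since $\gamma(\rho)P(U_t)/S(\rho)\le\gamma(\rho)+D=e(U_t)$, inequality \eqref{eq:g1} gives $\int_{\Sigma_t}H\le Ce(U_t)$. By Proposition~\ref{prop:excess},
\begin{equation}\label{eq:r1}
\int_0^1s^2\gamma(s)\,ds+\int_\Om r^2K(x,r)^2\,dx\le C\sigma^2.
\end{equation}
Let $y:=\min\{|x|,1\}$. If $s$ lies strictly between $r(x)$ and $y$, then $x\in E_s\triangle B_s$ and $s^2\big||x|^{-1}-s^{-1}\big|\ge s|s-y|/y$. The integral of the last expression over these $s$ is at least $(r-y)^2/16$. By Fubini's theorem,
\begin{equation}\label{eq:r2}
\int_{\R^n}(r-y)^2\,dx\le16\int_0^1s^2\gamma(s)\,ds\le C\sigma^2.
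\end{equation}
On $B\setminus\Om$ we have $d_B=|r-y|$. On $\Om\setminus B$ we have $d_B\le2K(x,r)\le2rK(x,r)+2|r-y|$. Therefore
\begin{equation}\label{eq:r3}
\int_{\Om\triangle B}d_B^2\,dx\le C\eps,
\end{equation}
by \eqref{eq:r1} and \eqref{eq:r2} if $\beta\ge1$, and by Lemma~\ref{lem:low} if $\beta\le1$.

\emph{Step 2: the bulk term.} We have $|\nabla u+q(r)uX|^2=g^2+2q(r)u\,(|\nabla u|+\nabla u\cdot X)$. By \eqref{eq:coarea}, the integral of the last term is at most $2\int e(U_t)\,d\mu$. Together with Propositions~\ref{prop:radial} and~\ref{prop:excess}, this gives
\[
\int_\Om\big(|\nabla u+p(r)X|^2+\lambda|u-\phi(r)|^2\big)\,dx\le C\delta.
\]
Now $\nabla\Phi=-p(|x|)X$, and Lemma~\ref{lem:ball} gives
\[
|p(|x|)-p(r)|+\sqrt\lambda\,|\phi(|x|)-\phi(r)|\le C\lambda|r-y|+C\sqrt\lambda\,d_B\one_{\R^n\setminus B}.
\]
By \eqref{eq:r2} and \eqref{eq:r3}, the squared $L^2(\Om)$ norm of the right-hand side is at most $C\delta$.

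\emph{Step 3: the boundary term.} Since $|X-Y|=(1-|x|)_+\le(1-\rho)+(1-|x|/\rho)_+$, inequality \eqref{eq:g1} gives $\int_{\Gamma_t}|\nu_u-Y|^2\le C(e(U_t)+(1-\rho)j)$. This integral is also at most $4j$. Hence
\[
\beta\int_{\Gamma_t}|\nu_u-Y|^2\le4(\beta-q(\rho))\,j+Cq(\rho)\big(e(U_t)+(1-\rho)j\big).
\]
Multiply by $2t$ and integrate. By \eqref{eq:split}, \eqref{eq:mu} and Proposition~\ref{prop:excess},
\[
\beta\int_{J_u}\big((u^+)^2-(u^-)^2\big)|\nu_u-Y|^2\le C\delta.
\]
The remaining contribution is at most $8\beta\int_{J_u}(u^-)^2\le4\delta$.
\end{proof}

It remains to bound $\alpha$ for large $\beta$ and to prove the converse inequality. Both follow from one expansion of the deficit. From here on $p$ stands for $p(|x|)$. Define
\[
V:=\frac{p^2}\beta X,\qquad Q:=-\dv(\Phi\nabla\Phi+V)=\lambda\Phi^2-p^2-\dv V.
\]
The field $V$ is bounded and Lipschitz. The function $Q$ is radial and bounded, and $\int_BQ=0$ because $p(1)=\beta m$. Let $h:=\min\{2u/m,1\}^2$, which equals $1$ on $\Om\setminus\Om_0$, and set
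\[
N:=\beta(1-h)u^2+\beta h\Big(u-\frac p\beta\Big)^2\ge0,\qquad
\mathcal R:=\int_\Om(|\nabla w|^2+w^2)\,dx+\beta\oint u^2|\nu-Y|^2+|\Om_0|.
\]

\begin{lemma}\label{lem:expand}
We have $\big|\delta-\int_\Om Q\,dx-\oint N\big|\le C\mathcal R$. The constant is dimensional if $\beta\ge1$, and depends on $n$ and $\beta$ otherwise.
\end{lemma}

\begin{proof}
Expanding the squares and using $-\Delta\Phi=\lambda\Phi$, we obtain
\begin{equation}\label{eq:expand}
\delta=\int_\Om\big(|\nabla w|^2-\lambda w^2+Q\big)\,dx+\int_\Om\dv(2u\nabla\Phi+V)\,dx+\beta\oint u^2.
\end{equation}
Recall that $m\simeq1/\beta$ if $\beta\ge1$. On $\Om_0$ we thus have $|2u\nabla\Phi+V|\le Cm$ and $|\nabla h|\le4|\nabla u|/m$. So inserting the factor $h$ inside the divergence produces an error of at most $C\int_{\Om_0}(1+|\nabla u|)\le C\mathcal R$. After this, \eqref{eq:gauss} applies and turns that integral into
\[
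\oint h\,(p^2/\beta-2up)\,\nu\cdot X.
\]
We have $|h(p^2/\beta-2up)|\le C\beta u^2$. Also $1-\nu\cdot X\le2|\nu-Y|^2$, because $|X-Y|=1-|Y|\le|\nu-Y|$. So replacing $\nu\cdot X$ by $1$ costs at most $C\mathcal R$. Finally, $\beta u^2+h(p^2/\beta-2up)=N$.
\end{proof}

Writing $Q=Q(|x|)$, and using $\int_BQ=0$ and $|\Om|=|B|$, we also have
\begin{equation}\label{eq:Q}
\int_\Om Q\,dx=\int_{\Om\setminus B}(Q-Q(1))\,dx-\int_{B\setminus\Om}(Q-Q(1))\,dx.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:func}]
\emph{The bound $\mathcal D\le C\delta$.} By Proposition~\ref{prop:H1} it suffices to show that $\alpha(\Om,B)\le C\eps$. For $\beta\ge1$, the norms of $Q$ in $L^\infty(0,\infty)$ and in $C^2([1/2,2])$ are at most $C$. Moreover, since $p'=\lambda\phi-(n-1)p/s$,
\[
Q'(1)=2(n-1)p(1)^2+O(1/\beta).
\]
So there is $\beta_0=\beta_0(n)\ge1$ such that $Q'(1)\ge c$ for $\beta\ge\beta_0$. For such $\beta$, Taylor's formula in \eqref{eq:Q} gives
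\[
\int_\Om Q\,dx\ge c\,\alpha(\Om,B)-C\int_{\Om\triangle B}d_B^2\,dx.
\]
By Propositions~\ref{prop:radial} and~\ref{prop:H1}, both $\mathcal R$ and the last integral are at most $C\delta$. Since $N\ge0$, Lemma~\ref{lem:expand} gives $\alpha(\Om,B)\le C\delta\le C\eps$. For $\beta\le\beta_0$ we use Lemma~\ref{lem:low}.

\emph{The converse.} In this part constants may depend on $\beta$. At a point of $\Om_0$, either $\Phi\ge3m/4$ and then $|w|\ge m/4$, or the point lies outside $B$ and $d_B\ge c$. Hence $|\Om_0|\le C\mathcal D$, and so $\mathcal R\le C\mathcal D$. By \eqref{eq:Q}, $\int_\Om Q\le C\alpha(\Om,B)$. In view of Lemma~\ref{lem:expand}, it remains to bound $\oint N$.

We have
\[
N\le\widetilde N:=\beta(1-h)u^2+2\beta h\big(w^2+(\Phi-p/\beta)^2\big)\le Cu^2.
\]
The Lipschitz field $Z:=x/\max\{|x|,1/2\}$ satisfies $1-\nu\cdot Z\le8|\nu-Y|^2$. Indeed, $Z=X$ for $|x|\ge1/2$, while $|\nu-Y|\ge1/2$ for $|x|<1/2$. Since $\widetilde NZ$ is a finite sum of fields to which \eqref{eq:gauss} applies,
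\[
\oint N\le C\mathcal R+\int_\Om\dv(\widetilde NZ)\,dx\le C\mathcal R+\int_\Om\widetilde Q\,dx,\qquad\widetilde Q:=2\beta\dv\big((\Phi-p/\beta)^2Z\big).
\]
In the last step we used that $|\dv(\widetilde NZ)-\widetilde Q|$ is at most $C(w^2+|\nabla w|^2)$ on $\Om\setminus\Om_0$, and at most $C(1+|\nabla u|)$ on $\Om_0$. The function $\Phi-p/\beta$ is bounded, Lipschitz and zero on $\partial B$. Hence $\int_B\widetilde Q=0$ and $|\widetilde Q|\le Cd_B$, so that $\int_\Om\widetilde Q\le C\alpha(\Om,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For finite $\beta$, apply Theorem~\ref{thm:func} to $u_\Om$. Now let $u\in H^1_0(\Om)$ be a first Dirichlet eigenfunction. Then $u^2\in W^{1,1}(\R^n)$, so $\mathcal E_\beta(u)=\lambda_{1,\infty}(\Om)$ for every finite $\beta$, and Theorem~\ref{thm:func} applies to $u$. As $\beta\to\infty$, we have $\lambda\to\xi_1^2=\lambda_{1,\infty}(B)$, and $\Phi,\nabla\Phi$ converge pointwise and boundedly to their Dirichlet counterparts. The constant does not depend on $\beta$, so \eqref{eq:main} follows for $\beta=\infty$.

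In the Dirichlet case \eqref{eq:expand} holds with $V=0$ and without its last two terms. Together with \eqref{eq:Q}, this gives the converse inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Inequality \eqref{eq:cor1} follows from \eqref{eq:main} and Lemmas~\ref{lem:ball} and~\ref{lem:alpha}. Next, $u_\Om-u_B=w\one_\Om+\Phi(\one_\Om-\one_B)$ and $|\Phi|\le m+Cd_B$, where $m=0$ if $\beta=\infty$. Therefore
\[
\|u_\Om-u_B\|_{L^2(\R^n)}^2\le C\Big(\int_\Om w^2\,dx+\alpha(\Om,B)+m^2|\Om\triangle B|\Big)\le C\big(\eps+m^2\sqrt\eps\big).\qedhere
\]
\end{proof}

\begin{remark}
The second constant in Theorem~\ref{thm:func} must depend on $\beta$. If $\Om=B$ and $u$ is its Dirichlet eigenfunction, then for large $\beta$ we have $\delta=\xi_1^2-\lambda\simeq1/\beta$, whereas $\mathcal D\le C/\beta^2$.
\end{remark}

\subsection{Sharpness of the estimates}

We use ellipsoids, as in \cite{BFNT,NTV}, and keep track of $\beta$. Let $\Om_\tau:=T_\tau B$, where $T_\tau:=\operatorname{diag}(e^\tau,e^{-\tau},1,\dots,1)$. Both $\Om_\tau$ and $B$ are convex and centrally symmetric, so $B$ is a Fraenkel ball of $\Om_\tau$ by the Brunn--Minkowski inequality.

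\begin{proposition}\label{prop:sharp}
There is $\tau_0=\tau_0(n)>0$ such that, for all $\beta\in(0,\infty]$ and $0<\tau\le\tau_0$, the relative deficit $\eps=\delta_\beta(\Om_\tau)/\lambda$ satisfies
\[
\eps\simeq\mathcal A(\Om_\tau)^2\simeq\tau^2,\qquad \|u_{\Om_\tau}-u_B\|_{L^2(\R^n)}^2\simeq\eps+\frac{\sqrt\eps}{(1+\beta)^2}.
\]
If also $\tau\le c\lambda$, then $\|u_{\Om_\tau}-\Phi\|_{L^2(\Om_\tau)}\ge c\lambda\tau$. Thus the power $2$ of the eigenfunction distance in \eqref{eq:main} cannot be lowered for any $\beta$.
\end{proposition}

\begin{proof}
Let $y:=(x_1^2-x_2^2)/|x|^2$. On $\partial\Om_\tau$ we have $|x|=1+\tau y+O(\tau^2)$ and $\nu\cdot X=1+O(\tau^2)$. In particular $\mathcal A(\Om_\tau)\simeq\tau$. Passing from $u_B$ to the test function $u_B\circ T_\tau^{-1}$ multiplies the bulk and boundary energies by the averages of $|T_\tau^{-1}x|^2$ and $|T_\tau^{-1}x|$ over $\partial B$. Both averages are at most $1+C\tau^2$, so $\eps\le C\tau^2$. The reverse bound is \eqref{eq:cor1}.

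Next, let $u=u_{\Om_\tau}$, $\kappa:=2/(2+\beta)$ and $\zeta:=(x_1^2-x_2^2)(1+\kappa-|T_\tau^{-1}x|^2)$. Suppose first that $\beta<\infty$. On $\partial\Om_\tau$ we have
\[
\zeta=\kappa|x|^2y,\qquad\partial_\nu\zeta+\beta\zeta=O(\tau),\qquad\partial_\nu w+\beta w=-(\partial_\nu\Phi+\beta\Phi)=mq'(1)\,\tau y+O(\beta\tau^2).
\]
By \eqref{eq:ball2}, $mq'(1)\ge c\lambda/m\ge c\beta$. Since $\kappa\beta\simeq\lambda$, Green's formula gives
\[
c\lambda\tau\le\int_{\partial\Om_\tau}\zeta(\partial_\nu w+\beta w)=\int_{\Om_\tau}(\zeta\Delta w-w\Delta\zeta)\,dx+\int_{\partial\Om_\tau}w(\partial_\nu\zeta+\beta\zeta).
\]
Here $\Delta w=-\lambda w-\lambda\eps u$, and $\|w\|_{H^1(\Om_\tau)}\le C\tau$ by Theorem~\ref{thm:main}. By the trace inequality, the right-hand side is at most $C\|w\|_{L^2(\Om_\tau)}+C\tau^2$.

If $\beta=\infty$, then on $\partial\Om_\tau$ we have $\zeta=0$, $\partial_\nu\zeta=-2y+O(\tau)$ and $w=p(1)\tau y+O(\tau^2)$. Green's formula then gives $c\tau\le-\int_{\partial\Om_\tau}w\,\partial_\nu\zeta\le C\|w\|_{L^2(\Om_\tau)}+C\tau^2$. In both cases $\|w\|_{L^2(\Om_\tau)}\ge c\lambda\tau$ for $\tau\le c\lambda$.

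It remains to prove that $\|u-u_B\|_2^2\ge c(\tau^2+m^2\tau)$; the upper bound is \eqref{eq:cor2}. We always have $\|u-u_B\|_2^2\ge m^2|B\setminus\Om_\tau|\ge cm^2\tau$. This suffices if $m^2\ge\theta\tau$, where $\theta$ is a small dimensional constant. If instead $m^2<\theta\tau$, then $\lambda\simeq1$, and for $\theta$ and $\tau_0$ small
\[
\|u-u_B\|_2\ge\|w\|_{L^2(\Om_\tau)}-\|\Phi\|_{L^2(\Om_\tau\setminus B)}\ge c\tau-C(m+\tau)\sqrt\tau\ge c\tau/2.\qedhere
\]
\end{proof}

\end{document}
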